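\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\findim}{\operatorname{findim}}
\newcommand{\Findim}{\operatorname{Findim}}
\newcommand{\F}{\mathcal{F}}
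\newcommand{\St}{\Delta}
\newcommand{\pSt}{\overline{\Delta}}
\newcommand{\Cs}{\nabla}
\newcommand{\pCs}{\overline{\nabla}}

\begin{document}

\title[Finitistic dimension of properly stratified algebras]{On the finitistic dimension of properly stratified algebras with a duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Mazorchuk's corrected conjecture from 2004 on the finitistic dimension of properly stratified algebras with a duality, and we determine all values that the three invariants in this conjecture can take. We further show that the original conjecture of Mazorchuk and Parker is true whenever the Ringel dual is properly stratified. In general, the projective dimension of the characteristic tilting module determines the finitistic dimension up to a factor of two. We apply our results to prove that, in characteristic zero, no algorithm achieves a smaller factor.
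\end{abstract}

\maketitle

\section*{Introduction}
Schur algebras and blocks of category $\mathcal{O}$ are quasi-hereditary algebras with a simple preserving duality. By a theorem of Mazorchuk and Ovsienko \cite{MO}, the global dimension of such an algebra is twice the projective dimension of its characteristic tilting module $T$.

Properly stratified algebras, introduced in \cite{Dl}, form a larger class in which the standard modules may have arbitrary local endomorphism rings. Their global dimension is usually infinite, and the finitistic dimension takes its place. This dimension is finite for stratified algebras by \cite{AHLU2}, although it can be infinite for general algebras, see \cite{Ope}.
Mazorchuk and Parker conjectured in \cite{MP} that $\findim(A)=2\pd(T)$ for every properly stratified algebra $A$ with a duality. This was proved in \cite{MO} when $T$ is also the characteristic cotilting module. Cruz and Marczinzik showed in \cite{CM} that this condition means that $A$ is Gorenstein, see also \cite{CCK} for recent work on Gorenstein stratified algebras. Frisk and Mazorchuk \cite{FM} obtained the formula when the Ringel dual of $A$ is properly stratified and has a duality itself.

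In \cite[Section 4]{Maz}, Mazorchuk gave a counterexample to the general statement and proposed a correction. Let $\findim_\St(A)$ be the largest standard filtration dimension of a module of finite projective dimension.

\begin{conjecture*}[Mazorchuk]
Every properly stratified algebra $A$ with a duality satisfies $\findim(A)=\findim_\St(A)+\pd(T)$.
\end{conjecture*}

The right hand side is an upper bound for $\findim(A)$ by \cite{MP}, and $2\findim_\St(A)$ is a lower bound by \cite{Maz}. To our knowledge the conjecture has remained open. Our main result shows that it is false, and that the known inequalities are the only relations between the three invariants.

\begin{theorem*}[\ref{mainresult}]
Let $f,t,d$ be non-negative integers. There is a connected properly stratified algebra $A$ with a duality such that $\findim_\St(A)=f$, $\pd(T)=t$ and $\findim(A)=d$ if and only if
$$\max(2f,t)\le d\le f+t.$$
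\end{theorem*}

For algebras with a duality this also answers Question 1 of \cite[Section 6]{Maz}, which asks how different $f$ and $t$ can be. We give a counterexample of dimension $22$ with three simple modules, and there is none with fewer simple modules.

We bound projective dimensions one stratum at a time. This replaces the sum of two maxima in the conjecture by a maximum of sums, which can be smaller. We also use an argument in the proof of \cite[Theorem 2.2]{CM}: the last non-vanishing degree of $\Ext$ does not change when a module is replaced by an iterated self-extension. This argument, applied to self-extensions of proper costandard modules, removes the assumption on the duality of the Ringel dual from the theorem of Frisk and Mazorchuk.

\begin{theorem*}[\ref{ringeltheorem}]
Let $A$ be a properly stratified algebra with a duality. If the Ringel dual of $A$ is properly stratified, then $\findim(A)=2\pd(T)$.
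\end{theorem*}

As a consequence we answer Question 2 of \cite[Section 6]{Maz} for properly stratified algebras, see Corollary \ref{questiontwo}.

One may still hope for another correction of the conjecture. Let $\Findim(A)$ denote the big finitistic dimension. We will see that in the presence of a duality
$$\pd(T)\le \findim(A)\le \Findim(A)\le 2\pd(T),$$
and $\pd(T)$ can be computed by linear algebra. Our last result says that the factor two cannot be lowered.

\begin{theorem*}[\ref{computability}]
\begin{enumerate}
\item For every $u\ge1$ there is a properly stratified algebra $A$ with a duality such that $\findim(A)\le u+4$ and $\Findim(A)\ge 2u$.
\item Assume that the ground field has characteristic zero, and let $1\le c<2$. No algorithm computes, for every properly stratified algebra $A$ with a duality that is defined over $\mathbb{Q}$, a rational number $g$ with $g\le\findim(A)\le cg$.
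\end{enumerate}
\end{theorem*}

Our examples are a variant of the dual extension algebras of Deng and Xi \cite{DX}, whose global dimension was computed in \cite{Xi}. We add one loop that annihilates the adjacent arrows, as in Mazorchuk's counterexample. In Subsection \ref{computabilitysection} we also use the encoding of finitely presented algebras due to Neeman, Ranicki and Schofield \cite{NRS} and an undecidability theorem of Bridson and Wilton \cite{BW}. For general algebras, it has been known since \cite{ZH} and \cite{Sma} that the little and big finitistic dimensions can differ.

\section{Preliminaries}
We work over an algebraically closed field $K$. Algebras are basic and finite dimensional unless they are called finitely presented. Modules are finitely generated left modules, and we speak of a \emph{large} module when finite generation is not required. We write $D=\Hom_K(-,K)$. For a set $\Theta$ of modules, $\F(\Theta)$ is the category of modules with a finite filtration whose factors lie in $\Theta$.

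\subsection{Properly stratified algebras}
Let $e_1,\dots,e_n$ be an ordered complete set of primitive orthogonal idempotents of $A$, with corresponding simple modules $S(i)$. Put $J_i=A(e_i+\dots+e_n)A$ and $J_{n+1}=0$. The algebras $E_i=e_iAe_i/e_iJ_{i+1}e_i$ are local. The \emph{standard}, \emph{proper standard}, \emph{costandard} and \emph{proper costandard} modules are
\begin{align*}
\St(i)&=Ae_i/J_{i+1}e_i, & \pSt(i)&=\St(i)\otimes_{E_i}K,\\
\Cs(i)&=D(e_iA/e_iJ_{i+1}), & \pCs(i)&=D(K\otimes_{E_i}e_iA/e_iJ_{i+1}).
\end{align*}
The algebra $A$ is \emph{standardly stratified} if $A\in\F(\St)$, and \emph{properly stratified} if both $A$ and $A^{op}$ are standardly stratified.

A \emph{duality} is a contravariant self-equivalence of the module category that fixes the isomorphism classes of the simple modules. It exchanges $\St(i)$ and $\Cs(i)$. An anti-automorphism of order two that fixes all $e_i$ induces a duality.

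\begin{theorem}\label{basics}
Let $A$ be properly stratified.
\begin{enumerate}
\item The module $J_i/J_{i+1}$ is a direct sum of copies of $\St(i)$. Moreover $\St(i)\in\F(\pSt(i))$ and $\Cs(i)\in\F(\pCs(i))$.
\item The space $\Ext^m_A(\St(j),\pCs(i))$ is one-dimensional if $m=0$ and $i=j$, and it is zero otherwise.
\item The category $\F(\St)$ is closed under syzygies, and $\pd\St(i)\le n-i$.
\item There are a basic tilting module $T$ and a basic cotilting module $C$ with $\add T=\F(\St)\cap\F(\pCs)$ and $\add C=\F(\pSt)\cap\F(\Cs)$. They satisfy $\pd(T)=\max_i\pd\St(i)$ and $\id(C)=\max_i\id\Cs(i)$.
\item Let $R_A=\End_A(T)^{op}$, with the opposite order on the simple modules. Then $\Hom_A(T,-)$ is an equivalence of exact categories from $\F(\pCs)$ to the category of $R_A$-modules with a proper standard filtration. It sends $\add T$ onto the projective modules and $\pCs(i)$ to the proper standard module with label $i$.
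\end{enumerate}
\end{theorem}
\begin{proof}
See \cite{AHLU}, \cite{Dl} and \cite[Section 1.2]{CM}. For the dimensions in (4), see \cite[Section 3.1]{Maz}.
\end{proof}

The modules $T$ and $C$ are the \emph{characteristic tilting} and \emph{cotilting} modules, and $R_A$ is the \emph{Ringel dual}. If $A$ has a duality, then $\pd(T)=\id(C)$.

\subsection{Finitistic dimensions}
The supremum of all finite projective dimensions of modules is denoted by $\findim(A)$, and that of large modules by $\Findim(A)$. For a large module $M$ of finite projective dimension over a properly stratified algebra, we put
$$a_i(M)=\sup\{m\mid \Ext^m_A(M,\pCs(i))\ne0\},$$
where $\sup\emptyset=-\infty$. If $M\neq0$ is finitely generated, then $\max_ia_i(M)$ is the minimal length of a resolution of $M$ by modules in $\F(\St)$, see \cite[Lemma 1]{MP}. The maximum of this number over all such $M$ is $\findim_\St(A)$.

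\begin{theorem}\label{known}
Let $A$ be properly stratified.
\begin{enumerate}
\item $\findim(A)\le\findim_\St(A)+\pd(T)$.
\item If $A$ has a duality, then $2\findim_\St(A)\le\findim(A)$.
\item If $R_A$ is properly stratified, then the characteristic tilting module of $R_A$ has projective dimension $\findim_\St(A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is from \cite{MP}, see also \cite[Section 3.2]{Maz}. For (2) and (3), see \cite[Section 3.4]{Maz}.
\end{proof}

\section{Bounds for the finitistic dimension}
The following lemma isolates the argument that we take from \cite{CM}.

\begin{lemma}\label{lastdegree}
Let $X$ and $Y$ be large modules such that $\Ext^s_A(X,Y)\neq0$ and $\Ext^m_A(X,Y)=0$ for $m>s$. If $X'\in\F(X)$ and $Y'\in\F(Y)$ are non-zero, then the same two conditions hold for the pairs $(X',Y)$ and $(X,Y')$.
\end{lemma}
\begin{proof}
The vanishing for $m>s$ follows by induction on the length of a filtration. There is an exact sequence $0\to X\to X'\to X''\to0$ with $X''\in\F(X)$. It yields an exact sequence
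$$\Ext^s_A(X',Y)\to\Ext^s_A(X,Y)\to\Ext^{s+1}_A(X'',Y)=0,$$
and so $\Ext^s_A(X',Y)\ne0$. For $Y'$, use an epimorphism $Y'\to Y$ with kernel in $\F(Y)$ in the same way.
\end{proof}

The next proposition refines Theorem \ref{known} (1).

\begin{proposition}\label{localbound}
Let $A$ be properly stratified and let $M$ be a non-zero large module of finite projective dimension.
\begin{enumerate}
\item $a_i(M)=\sup\{m\mid\Ext^m_A(M,\Cs(i))\ne0\}$. In particular, $a_i(M)\le\id\Cs(i)$.
\item $\pd M\le\max_i\big(a_i(M)+\pd\St(i)\big)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\Cs(i)\in\F(\pCs(i))$, part (1) is clear if $a_i(M)=-\infty$, and otherwise it follows from Lemma \ref{lastdegree}.

For (2), let $P$ be a bounded projective resolution of $M$. It is filtered by the subcomplexes $J_iP$. By Theorem \ref{basics} (1), the terms of $G_i=J_iP/J_{i+1}P$ are direct sums of copies of $\St(i)$. By Theorem \ref{basics} (2), the natural maps
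$$\Hom_A(P,\pCs(i))\to\Hom_A(J_iP,\pCs(i))\leftarrow\Hom_A(G_i,\pCs(i))$$
are isomorphisms of complexes.

As $\End_A(\St(i))$ is a finite dimensional local algebra, $G_i$ is the direct sum of a contractible complex and a complex $G_i'$ whose differentials have all their entries in $\rad\End_A(\St(i))$. This radical acts as zero on the one-dimensional space $\Hom_A(\St(i),\pCs(i))$. Therefore $\Hom_A(G_i',\pCs(i))$ has zero differential, and $G_i'$ is non-zero in degree $m$ exactly when $\Ext^m_A(M,\pCs(i))\ne0$. So $G_i'$ vanishes in degrees greater than $a_i(M)$.

It follows that, for every large module $Y$ and every $m>a_i(M)+\pd\St(i)$, there is no non-zero morphism $G_i\to Y[m]$ in the derived category. Since $P$ is an iterated extension of the $G_i$, we obtain (2).
\end{proof}

\begin{corollary}\label{factortwo}
If $A$ is properly stratified with a duality, then
$$\pd(T)\le\findim(A)\le\Findim(A)\le2\pd(T).$$
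\end{corollary}
\begin{proof}
The first two inequalities are clear. The last follows from Proposition \ref{localbound}, because $\id\Cs(i)=\pd\St(i)\le\pd(T)$.
\end{proof}

\subsection{Algebras with a properly stratified Ringel dual}

\begin{theorem}\label{ringeltheorem}
Let $A$ be properly stratified and assume that $R_A$ is properly stratified. Then $\findim_\St(A)=\id(C)$. If in addition $A$ has a duality, then
$$\findim(A)=\Findim(A)=2\pd(T),$$
and both the original and the corrected conjecture hold for $A$.
\end{theorem}
\begin{proof}
We first show that for every $j$ there is a non-zero module $N(j)\in\F(\pCs(j))$ of finite projective dimension. We apply Theorem \ref{basics} (1) and (3) to $R_A$. The standard $R_A$-module with label $j$ is filtered by the proper standard module with label $j$. It has a finite projective resolution in which all syzygies have proper standard filtrations. Let $N(j)$ be its preimage under the equivalence of Theorem \ref{basics} (5). Then $N(j)$ lies in $\F(\pCs(j))$ and has a finite resolution by modules in $\add T$. Hence $\pd N(j)<\infty$.

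Now let $s=\id(C)$ and choose $i$ with $\id\Cs(i)=s$. There is a $j$ such that $\Ext^s_A(S(j),\Cs(i))\ne0$. The functor $\Ext^s_A(-,\Cs(i))$ turns monomorphisms into epimorphisms, and $S(j)$ embeds into $\pCs(j)$. Thus $\Ext^s_A(\pCs(j),\Cs(i))\ne0$, and Lemma \ref{lastdegree} gives $\Ext^s_A(N(j),\Cs(i))\ne0$. By Proposition \ref{localbound} (1) we have $a_i(N(j))=s$, and no module of finite projective dimension has a larger value of any $a_k$. This shows $\findim_\St(A)=s$.

If $A$ has a duality, then $s=\pd(T)$, and the remaining claims follow from Theorem \ref{known} (2) and Corollary \ref{factortwo}.
\end{proof}

An embedding of the simple modules into a module of finite projective dimension was used in a similar way in \cite[Section 5]{Maz}, to bound the injectively defined finitistic dimension.

Question 2 of \cite[Section 6]{Maz} asks when the characteristic tilting modules of $A$ and $R_A$ have the same projective dimension. Theorems \ref{known} (3) and \ref{ringeltheorem} give the following answer.

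\begin{corollary}\label{questiontwo}
Assume that $A$ and $R_A$ are properly stratified. Their characteristic tilting modules have the same projective dimension if and only if $\pd(T)=\id(C)$. This is always the case if $A$ has a duality.
\end{corollary}

\section{Dual extensions with a loop}
We now construct algebras for which the bound in Proposition \ref{localbound} gives the exact finitistic dimension.

Let $\Lambda$ be a \emph{triangular} algebra, that is, $e_i\Lambda e_i=K$ and $e_i\Lambda e_j=0$ for $i>j$, where $e_1,\dots,e_n$ is a complete set of primitive orthogonal idempotents. Let $W$ be a non-zero right $\Lambda$-module. Put $E_0=K[x]/(x^2)$, let $x$ act as zero on $W$, and form
$$B=\begin{pmatrix}E_0&W\\0&\Lambda\end{pmatrix}.$$
We write $e_0$ for the unit of $E_0$ and $e=e_1+\dots+e_n$.

We have $B=E\oplus N$, where $N=W\oplus\rad\Lambda$ is an ideal and $E=E_0\times E_1\times\dots\times E_n$ is a commutative subalgebra, with $E_i=Ke_i$ for $i\ge1$. Since $Be_0=E_0$, each $Be_i$ is a free right $E_i$-module. Let $B^\circ=E\oplus N^\circ$ be the opposite algebra of $B$, and write $b\mapsto b^\circ$ for the canonical anti-isomorphism.

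\begin{definition}
The algebra $A(\Lambda,W)$ is the vector space
$$B\otimes_EB^\circ=E\oplus N\oplus N^\circ\oplus(N\otimes_EN^\circ)$$
with the multiplication for which $B$ and $B^\circ$ are subalgebras, $b\cdot c^\circ=b\otimes c^\circ$ for $b,c\in B$, and $N^\circ N=0$.
\end{definition}

The multiplication is associative. Indeed, a product of elements of $N$ and $N^\circ$ is zero if a factor from $N^\circ$ is directly followed by a factor from $N$, and otherwise it is computed by multiplying in $B$ and in $B^\circ$.

For the rest of this section $A=A(\Lambda,W)$, with the order $e_0,e_1,\dots,e_n$. The map $\iota(b\otimes c^\circ)=c\otimes b^\circ$ is an anti-automorphism of order two that fixes these idempotents. The algebra $A$ is projective as a left $B$-module and as a right $B^\circ$-module. The subspace $AN^\circ$ is an ideal with $A/AN^\circ=B$, and we view $B$-modules as $A$-modules in this way. We put
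$$b_0=1+\pd W_\Lambda,\qquad b_i=\id_\Lambda S(i)\quad(1\le i\le n).$$

\begin{lemma}\label{structure}
\begin{enumerate}
\item $A$ is properly stratified with a duality, and $\St(i)=Be_i$.
\item $\pd_A\St(i)=b_i$.
\item If $M$ is an $A$-module of finite projective dimension, then $M$ has finite projective dimension over $B$, and $a_i(M)$ is the last degree in which $Be_i$ occurs in its minimal projective resolution over $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $A=\bigoplus_kBe_k\otimes_{E_k}e_kB^\circ$. We have $N^\circ N=0$ and $N^\circ e_k\subseteq\bigoplus_{l>k}e_lB^\circ$. So left multiplication by $N^\circ$ maps the $k$-th summand into the sum of the later ones, while left multiplication by $B$ preserves it. Applying $\iota$ gives the corresponding statements on the right. Hence $J_i$ is the sum of the summands with $k\ge i$, and
$$J_i/J_{i+1}=Be_i\otimes_{E_i}e_iB^\circ$$
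is annihilated on the left by $N^\circ$. Multiplying by $e_i$ on the right gives $\St(i)=Be_i$. As $e_iB^\circ$ is free over $E_i$, the module $J_i/J_{i+1}$ is a direct sum of copies of $\St(i)$. Thus $A$ is standardly stratified, and so is $A^{op}$ because of $\iota$. This shows (1).

We have $\St(i)=Ae_i/AN^\circ e_i=A\otimes_{B^\circ}(B^\circ e_i/N^\circ e_i)$. The functor $A\otimes_{B^\circ}-$ is exact, and it preserves minimal projective resolutions since $\rad B^\circ\subseteq\rad A$. So $\pd_A\St(i)$ is the projective dimension of the right $B$-module $e_iB/e_iN$. For $i\ge1$ we have $e_iB=e_i\Lambda$. The module is then the simple right $\Lambda$-module $DS(i)$, which has projective dimension $b_i$. For $i=0$ its first syzygy is $e_0N=W$. This shows (2).

By the right-handed version of the last formula for $\St(i)$, we have $\pCs(i)=D(S_i\otimes_BA)$, where $S_i$ is the simple right $B$-module at $i$. A projective resolution of $M$ over $A$ is also one over $B$. Hence $\Ext^m_A(M,\pCs(i))\cong D\Tor^B_m(S_i,M)$, and (3) follows.
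\end{proof}

Let $W^\top$ be the class of $\Lambda$-modules $X$ with $\Tor^\Lambda_m(W,X)=0$ for all $m>0$. The next proof again looks at a last non-vanishing degree, this time for the stratum $E_0$.

\begin{lemma}\label{finitepd}
The $B$-modules of finite projective dimension are, up to isomorphism, the modules $(Be\otimes_\Lambda X)\oplus(Be_0)^r$ with $X\in W^\top$ and $r\geq0$. If $Q$ is the minimal projective resolution of $X\in W^\top$, then $Be\otimes_\Lambda Q$ is that of $Be\otimes_\Lambda X$.
\end{lemma}
\begin{proof}
As a right $\Lambda$-module, $Be=W\oplus\Lambda$. Since $\Lambda$ has finite global dimension, this gives the last claim and shows that the listed modules have finite projective dimension.

Conversely, let $P$ be a finite minimal projective resolution of a $B$-module $M$. Write $P_m=(Be\otimes_\Lambda Q_m)\oplus(Be_0)^{r_m}$ with $Q_m$ projective over $\Lambda$. Since $\Hom_B(Be,Be_0)=eBe_0=0$, the differentials map first summands into first summands.

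Suppose that the largest $s$ with $r_s\ne0$ is positive. We have $x\cdot\rad B=0$ and $P$ is minimal, so the non-zero subspace $x(Be_0)^{r_s}$ of $P_s$ consists of cycles. But the boundaries in $P_s$ come from $P_{s+1}=Be\otimes_\Lambda Q_{s+1}$, and so they lie in $Be\otimes_\Lambda Q_s$. This contradicts exactness.

Therefore $P=(Be\otimes_\Lambda Q)\oplus(Be_0)^{r_0}$, where $Q=eP$ resolves $X=eM$. The direct summand $W\otimes_\Lambda Q$ of $e_0P$ is exact in positive degrees, which means that $X\in W^\top$.
\end{proof}

For a large $\Lambda$-module $X$ and $1\le i\le n$, let $\ell_i(X)$ be the last degree in which $\Lambda e_i$ occurs in the minimal projective resolution of $X$, or $-\infty$ if it does not occur. Note that $\ell_i(X)\le b_i$.

\begin{theorem}\label{formula}
The algebra $A=A(\Lambda,W)$ satisfies
\begin{align*}
\pd(T)&=\max(b_0,b_1,\dots,b_n),\\
\findim_\St(A)&=\max\{\pd_\Lambda X\mid X\in W^\top\},\\
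\findim(A)&=\max\big(\{b_0\}\cup\{\ell_i(X)+b_i\mid X\in W^\top,\ 1\le i\le n\}\big).
\end{align*}
Moreover, if $X\ne0$ is a large $\Lambda$-module with $\Tor^\Lambda_m(W,X)=0$ for all $m>0$, then
$$\pd_A(Be\otimes_\Lambda X)=\max_{1\le i\le n}(\ell_i(X)+b_i).$$
\end{theorem}
\begin{proof}
We begin with the last claim. Let $Q$ be the minimal projective resolution of $X$. Then $Be\otimes_\Lambda Q$ is a resolution of $Be\otimes_\Lambda X$ by direct sums of standard modules. Let $F_{m,\bullet}$ be the minimal projective resolution of $Be\otimes_\Lambda Q_m$ over $A$. Its first term is $F_{m,0}=Ae\otimes_\Lambda Q_m$, and the image of $F_{m,1}\to F_{m,0}$ is $AN^\circ e\otimes_\Lambda Q_m$.

Define $F_{m,0}\to F_{m-1,0}$ by the differential of $Q$, and let $F_{m,l}\to F_{m-1,l}$ be zero for $l>0$. The first of these maps is right multiplication by a matrix with entries in $\rad\Lambda\subseteq N$. It vanishes on the image of $F_{m,1}$, because $N^\circ N=0$. We have thus defined a double complex whose total complex is a projective resolution of $Be\otimes_\Lambda X$. All its differentials have entries in $\rad A$, so this resolution is minimal. By Lemma \ref{structure} (2), its length is $\max_i(\ell_i(X)+b_i)$.

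The formula for $\pd(T)$ follows from Lemma \ref{structure} (2). Now let $M$ be an $A$-module of finite projective dimension. By Lemmas \ref{structure} (3) and \ref{finitepd}, there is an $X\in W^\top$ such that
$$a_0(M)\le0\quad\text{and}\quad a_i(M)=\ell_i(X)\ \text{ for }i\ge1.$$
By the first part of the proof, every $X\in W^\top$ occurs here, namely for $M=Be\otimes_\Lambda X$. This gives the formula for $\findim_\St(A)$. Together with Proposition \ref{localbound} (2), it also gives the inequality $\le$ in the formula for $\findim(A)$. The modules $Be\otimes_\Lambda X$ and $\St(0)$ show that equality holds.
\end{proof}

\begin{example}\label{smallexample}
Let $\Lambda$ be the Kronecker algebra with arrows $\alpha,\beta\colon2\to1$, and let $W=e_1\Lambda/\alpha\Lambda$. We compose paths from right to left. Then $A$ is the $22$-dimensional algebra with quiver
\[
\begin{tikzcd}[column sep=huge]
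0 \arrow[loop left, "x"] \arrow[r, shift right=0.75ex, "\gamma^\circ"'] &
1 \arrow[l, shift right=0.75ex, "\gamma"'] \arrow[r, shift right=1ex] \arrow[r, shift right=2.2ex, "{\alpha^\circ,\ \beta^\circ}"'] &
2 \arrow[l, shift right=1ex] \arrow[l, shift right=2.2ex, "{\alpha,\ \beta}"']
\end{tikzcd}
\]
and zero relations
$$x^2,\ x\gamma,\ \gamma^\circ x,\ \gamma\alpha,\ \alpha^\circ\gamma^\circ,\ \gamma^\circ\gamma,\ \alpha^\circ\alpha,\ \alpha^\circ\beta,\ \beta^\circ\alpha,\ \beta^\circ\beta.$$
We have $(b_0,b_1,b_2)=(2,1,0)$. The class $W^\top$ consists of the modules on which $\alpha$ acts injectively, so it contains the non-projective module $\Lambda e_2/K\beta$. Every $\Lambda$-module $X$ has $\ell_1(X)\le1$ and $\ell_2(X)\le0$. Theorem \ref{formula} gives
$$\findim_\St(A)=1,\qquad\pd(T)=2,\qquad\findim(A)=2.$$
Hence $A$ is a counterexample to Mazorchuk's conjecture.

No counterexample has fewer simple modules. Indeed, with at most two simple modules we have $\pd(T)\le1$ by Theorem \ref{basics}. The upper and lower bounds in Theorem \ref{mainresult} below then coincide.
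\end{example}

\subsection{The possible values of the three invariants}
For $u\ge0$, let $\Xi_u$ be the radical square zero algebra of the quiver $u\to u-1\to\dots\to0$, with simple modules $L_0,\dots,L_u$. Every indecomposable $\Xi_u$-module is simple or projective. The minimal projective resolution of $L_j$ has length $j$, and its term in degree $m$ is the projective cover of $L_{j-m}$. Hence $\id L_v=\pd DL_v=u-v$, and $\Tor_m(DL_v,L_j)\ne0$ exactly when $m=j-v$. So the indecomposable modules in $(DL_v)^\top$ are the projective ones and $L_0,\dots,L_v$.

\begin{theorem}\label{mainresult}
Let $f,t,d$ be non-negative integers. The following are equivalent:
\begin{enumerate}
\item There is a connected properly stratified algebra $A$ with a duality such that $\findim_\St(A)=f$, $\pd(T)=t$ and $\findim(A)=d$.
\item $\max(2f,t)\le d\le f+t$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (1) implies (2) follows from Theorem \ref{known} and $\pd(T)<\infty$.

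Assume (2), and note that it implies $f\le t$. If $t=0$, then $f=d=0$ and we take $A=K$. So let $t\geq1$. For $0\le v\le u$, consider
$$\Lambda=\Xi_u\times\Xi_f,\qquad W=DL_v\oplus DL_f,$$
where the two summands of $W$ belong to the first and the second factor respectively. The algebra $A=A(\Lambda,W)$ is connected, since $W$ is non-zero on both factors. The second summand of $W$ is projective, so $b_0=1+u-v$.

On the first factor, the modules $X\in W^\top$ have $\ell_i(X)\le v$, and $b_i\le u$. Both bounds are attained at the sink, for $X=L_v$. On the second factor the same holds with $u$ and $v$ both replaced by $f$. Theorem \ref{formula} therefore gives
\begin{align*}
\findim_\St(A)&=\max(v,f),\\
\pd(T)&=\max(1+u-v,\,u,\,f),\\
\findim(A)&=\max(1+u-v,\,u+v,\,2f).
\end{align*}
If $d>t$, take $u=t$ and $v=d-t$. Then $1\le v\le f\le u$, and the three numbers are $f$, $t$ and $d$. If $d=t$, take $u=t-1$ and $v=0$. As $2f\le t$, the three numbers are again $f$, $t$ and $d$.
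\end{proof}

\begin{remark}
The triples $(f,2f,2f)$ show that the conjectured value can exceed the finitistic dimension by an arbitrarily large amount. The conjecture fails because the maxima of $a_i$ and of $\pd\St(i)$ can be attained at different strata. For the algebras $A(\Lambda,W)$, the finitistic dimension is the maximum of $a_i(M)+\pd\St(i)$ over all $i$ and all modules $M$ of finite projective dimension. We do not know whether this holds for every properly stratified algebra with a duality.
\end{remark}

\subsection{Computability and the big finitistic dimension}\label{computabilitysection}
We call a presentation $\Gamma=K\langle X_1,\dots,X_r\rangle/(V)$ \emph{reduced} if $V$ is a space of polynomials of degree at most two that contains no non-zero polynomial of degree at most one.

Any finite presentation can be processed as follows. First introduce new generators for subwords, until all relations have degree at most two. Then, as long as the relations have a linear combination of degree one, use it to eliminate a generator. This procedure ends with a reduced presentation, or with a non-zero constant relation which shows that $\Gamma=0$.

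\begin{proposition}\label{encoding}
From a reduced presentation of $\Gamma$ and an integer $u\ge1$ one can construct an algebra $A=A(\Lambda,W)$ with the following properties.
\begin{enumerate}
\item If $\Gamma$ has no non-zero finite dimensional module, then $\findim(A)\le u+4$.
\item If $\Gamma$ has a non-zero finite dimensional module, then $\findim(A)\ge2u$.
\item If $\Gamma\ne0$, then $\Findim(A)\ge2u$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the quiver with three vertices and arrows $z_0,\dots,z_r\colon3\to2$ and $y_0,\dots,y_r\colon2\to1$. Put $X_0=1$, and let $\varphi$ be the linear map on the span of the paths of length two given by $\varphi(y_iz_j)=X_iX_j$. Let $\Lambda_0$ be the path algebra modulo $\varphi^{-1}(V)$. It is triangular of global dimension at most two.

Call a large $\Lambda_0$-module \emph{invertible} if $y_0$ and $z_0$ act bijectively. For such a module we identify the three vector spaces by means of $y_0$ and $z_0$. The relations $y_0z_i-y_iz_0$ then say that $y_i=z_i$, and the remaining relations say that these operators satisfy $V$. So invertible modules correspond to $\Gamma$-modules.

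Left multiplication by $z_0$ and $y_0$ gives maps $e_3\Lambda_0\to e_2\Lambda_0$ and $e_2\Lambda_0\to e_1\Lambda_0$. The first is clearly injective. The second is injective since $\varphi(y_0\sum_jc_jz_j)=\sum_jc_jX_j$ and the presentation is reduced. Let $W_0$ be the direct sum of their cokernels. Then $\pd W_0\le1$, and a large module $M$ is invertible if and only if $W_0\otimes_{\Lambda_0}M=0$ and $\Tor_1^{\Lambda_0}(W_0,M)=0$.

Now put $\overline\Xi=\Xi_u/\rad\Xi_u\cong K^{u+1}$, and define
$$\Lambda=\Lambda_0\otimes_K\Xi_u,\qquad W=W_0\otimes_K\overline\Xi.$$
The algebra $\Lambda$ is triangular of global dimension at most $u+2$, and $\pd W\le u+1$. Thus $\pd(T)\le u+2$ by Theorem \ref{formula}.

We prove (1). Let $X\in W^\top$ have minimal projective resolution $Q$. The complex $(\Lambda_0\otimes_K\overline\Xi)\otimes_\Lambda Q$ is a direct sum of $u+1$ minimal complexes $G$ of projective $\Lambda_0$-modules, and $W\otimes_\Lambda Q$ is the direct sum of the complexes $W_0\otimes_{\Lambda_0}G$. Since $\pd W_0\le1$, there are exact sequences
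$$0\to W_0\otimes_{\Lambda_0}H_m(G)\to H_m(W_0\otimes_{\Lambda_0}G)\to\Tor_1^{\Lambda_0}(W_0,H_{m-1}(G))\to0.$$
The middle term vanishes for all $m\ge1$. Hence $H_m(G)$ is a finite dimensional invertible module for $m\ge1$, and so it is zero by assumption. Each $G$ is therefore a minimal projective resolution and has length at most two. By Nakayama's lemma, $Q_m=0$ for $m>2$. Theorem \ref{formula} gives $\findim_\St(A)\le2$, and Theorem \ref{known} (1) gives $\findim(A)\le u+4$.

For (2) and (3), let $M$ be a non-zero invertible large module and put $X=M\otimes_KL_u$. By the K\"unneth formula, all $\Tor^\Lambda_m(W,X)$ vanish and $\pd_\Lambda X\ge u$. So $b_i\ge\ell_i(X)\ge u$ for some $i$. By Theorem \ref{formula}, the $A$-module $Be\otimes_\Lambda X$ has finite projective dimension at least $2u$. It is finite dimensional when $M$ is.
\end{proof}

In part (2) of the next theorem, an algebra is given to the algorithm by rational structure constants, together with its ordered idempotents and an anti-automorphism inducing the duality.

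\begin{theorem}\label{computability}
\begin{enumerate}
\item For every $u\ge1$ there is a properly stratified algebra $A$ with a duality such that $\findim(A)\le u+4$ and $\Findim(A)\ge2u$.
\item Let $K$ have characteristic zero and let $1\le c<2$. No algorithm computes, for every properly stratified algebra $A$ with a duality that is defined over $\mathbb{Q}$, a rational number $g$ with $g\le\findim(A)\le cg$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), let $\Gamma$ be the Leavitt algebra with generators $X_1,X_2,Y_1,Y_2$ and relations $Y_iX_j=\delta_{ij}$ and $X_1Y_1+X_2Y_2=1$. This presentation is reduced. A $\Gamma$-module is the same as a vector space $M$ with an isomorphism $M\oplus M\to M$. So $\Gamma\neq0$, but $\Gamma$ has no non-zero finite dimensional module. Now apply Proposition \ref{encoding}.

For (2), we use the main theorem of \cite{BW}: no algorithm decides whether a finitely presented group has a non-trivial finite quotient. Let $H$ be a finitely presented group with generators $h_1,\dots,h_k$. Let $\Gamma$ be obtained from $KH$ by adjoining generators $w_1,\dots,w_k$ and the relation $\sum_i(h_i-1)w_i=1$.

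We claim that $\Gamma$ has a non-zero finite dimensional module if and only if $H$ has a non-trivial finite quotient. On such a module $H$ acts non-trivially. By Malcev's theorem, finitely generated linear groups are residually finite, so $H$ has a non-trivial finite quotient. Conversely, a non-trivial finite quotient of $H$ has a non-trivial simple module $M$, because $K$ has characteristic zero. Then $\sum_i(h_i-1)M=M$. A linear section of the resulting surjection $M^k\to M$ defines an action of the $w_i$, and the claim follows.

Suppose that an algorithm as in (2) exists, and fix $u$ with $c(u+4)<2u$. Given $H$, we compute a reduced presentation of $\Gamma$ over $\mathbb{Q}$. If the procedure shows that $\Gamma=0$, then $H$ has no non-trivial finite quotient. Otherwise we construct the algebra $A$ of Proposition \ref{encoding}, which only requires linear algebra over $\mathbb{Q}$, and compute $g$. If $H$ has no non-trivial finite quotient, then $g\le u+4$. If it has one, then $g\ge2u/c>u+4$. This contradicts \cite{BW}.
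\end{proof}

By Corollary \ref{factortwo}, we always have $\Findim(A)\le2\findim(A)$, and the choice $g=\pd(T)$ works for $c=2$. So the factor two is optimal in both parts of the theorem.

\end{document}
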